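\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{\textbf{Sharp Multicriticality Thresholds and Ehrenfest Scheme of AdS Black Holes in Lovelock Gravity of Arbitrary Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Working in the extended phase space, we determine how much criticality a spherical $(1+n)$-dimensional AdS black hole can have in Lovelock gravity of order $K$ with arbitrary couplings. We prove that the coexistence of $N\geq3$ phases requires $K\geq 2N-4$ and $n\geq 4N-7$ with a Maxwell charge, and $K\geq 2N-3$ and $n\geq 4N-6$ without charge. A critical point with odd exponent $\delta\geq5$ requires $K\geq\delta-2$ and $n\geq2\delta-3$ with a Maxwell charge, and $2K\geq\delta+1$ without charge. All these bounds are attained, with positive couplings and a ghost-free AdS vacuum. The extremal uncharged critical point exists for every even $n\geq4$ and has $\delta=n-1$ and $\chi=P_cv_c/T_c=1/(n-1)$. The charged examples persist at large finite Born-Infeld parameter. The Prigogine-Defay ratio equals one at all these critical points, although the specific heat on the critical isochore diverges for $\delta>3$.
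\end{abstract}

\section{Introduction}

Once the cosmological constant is treated as a pressure \cite{KRT}, charged AdS black holes behave like a Van der Waals fluid \cite{KM}. They have two phases and one critical point, at which $P-P_c\propto(v-v_c)^\delta$ with $\delta=3$. Lovelock terms enrich this picture. They produce criticality without charge \cite{CCLY} and triple points \cite{WL,FKMS}.

For a one-parameter family of third order Lovelock-Born-Infeld theories, first studied in seven dimensions in \cite{ML}, Belhaj, Chabab, El Moumni, Masmar and Sedra \cite{BCEMS} computed the number $\chi=P_cv_c/T_c$ of uncharged black holes as a function of the space dimension $n$. They found criticality for $6\leq n<11$ and checked the Ehrenfest equations. The same family was analyzed in \cite{XXZ}, and general third order couplings in \cite{FKMS}. Non-standard exponents are known at the isolated critical points of hyperbolic black holes \cite{DKKM} and at a higher-order critical point of seven-dimensional Lovelock black holes \cite{WYW}.

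More recently, attention has turned to $N$-tuple points, where $N$ phases coexist \cite{TWM,WM,LM,BBMQ}. The work closest to ours is that of Wu and Mann \cite{WM}. They found numerically charged Lovelock examples with $(N,K,n)=(4,4,9)$ and $(5,6,13)$, and uncharged ones with $(3,3,7)$ and $(4,5,11)$, thermal AdS being counted as a phase. An uncharged triple point with $n=6$ appears in \cite{HS}. By counting parameters, Wu and Mann argued that order $2N-4$ suffices in the charged case, and they left open whether fewer couplings could do. Such a count proves neither existence nor minimality. Descartes' rule, applied directly to the state equation, only gives $K\geq N-1$.

In this work we settle both questions, together with the corresponding ones for the exponent $\delta$. The outcome is table \ref{tab}. We show that its entries are lower bounds for all couplings, and we construct examples attaining them for every $N$ and $\delta$. Along the way we extend the formula for $\chi$ of \cite{BCEMS} to all orders. We then examine what the Ehrenfest equations say about the new critical points.

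\begin{table}[!ht]
\centering
\begin{tabular}{|l||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{uncharged} & \multicolumn{2}{c|}{Maxwell charge}\\
 & least $K$ & least $n$ & least $K$ & least $n$\\ \hline
$N$-tuple point, $N\geq3$ & $2N-3$ & $4N-6$ & $2N-4$ & $4N-7$\\ \hline
critical point, odd $\delta\geq5$ & $(\delta+1)/2$ & $\delta+1$ & $\delta-2$ & $2\delta-3$\\ \hline
\end{tabular}
\caption{Exact thresholds for spherical horizons. In each case the least order and the least dimension are attained together, at a global minimum of the free energy.}
\label{tab}
\end{table}

\section{Thermodynamics of black holes in Lovelock-Born-Infeld gravity of arbitrary order}

This section recalls the solutions and turns the state equation into a polynomial whose zeros can be counted. We take $n\geq3$ and $2K\leq n$, and we write $\nu=n-1$. The action is
\begin{equation}
I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\Big(-2\Lambda+\sum_{k=1}^K\alpha_k\mathcal L_k+\mathcal L_{BI}\Big),
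\end{equation}
where $\mathcal L_k$ are the Euler densities and $\mathcal L_{BI}$ is the Born-Infeld Lagrangian with parameter $\beta$. With $P=-\Lambda/8\pi$, define
\begin{equation}
W(x)=\sum_{k=0}^Ka_kx^k,\qquad a_0=\frac{16\pi P}{n\nu},\quad a_1=1,\quad a_k=\alpha_k\prod_{i=2}^{2k-1}(n-i).
\end{equation}
As in \cite{FKMS,WM}, the couplings are non-negative, and $a_K>0$. The static solution $ds^2=-fdt^2+dr^2/f+r^2d\Omega_{n-1}^2$ is determined by \cite{Wheeler,Cai,DAH}
\begin{equation}\label{sol}
W\Big(\frac{1-f}{r^2}\Big)=\frac{m-e(r)}{r^n},\qquad
e(r)=\frac{4\beta^2}{\nu}\int_r^\infty\Big(\sqrt{s^{2\nu}+\frac{\nu Q}{2\beta^2}}-s^\nu\Big)ds .
\end{equation}
Here $Q=(n-2)q^2$, with $q$ the charge parameter. The Maxwell case is the limit $\beta\to\infty$, where $e=q^2r^{2-n}$. Let $\Sigma$ be the area of the unit sphere. In terms of the horizon radius, from now on denoted by $r$, one has $m(r)=r^nW(r^{-2})+e(r)$ and
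\begin{equation}\label{MSV}
M=\frac{\nu\Sigma}{16\pi}m(r),\qquad S=\frac{\nu\Sigma}{4}\sum_{k}\frac{ka_kr^{n+1-2k}}{n+1-2k},\qquad V=\frac{\Sigma r^n}{n},\qquad v=\frac{4r}{\nu}.
\end{equation}

We call $W$ \emph{admissible} if $a_0,\dots,a_K$ are all positive and $W$ has a zero $x_*<0$ with $W'>0$ on $[x_*,\infty)$. This is an open condition, and it provides a ghost-free AdS vacuum. It also makes every horizon with $T>0$ the outer horizon of an asymptotically AdS solution. Indeed, outside the horizon $m-e>0$, so (\ref{sol}) can be solved on the branch $x>x_*$. The function $m(r)$ is convex and has positive slope at the horizon, which gives $f>0$ there.

Put $\tau=2\pi T>0$. The off-shell free energy is $M-TS=\frac{\nu\Sigma}{16\pi}g(r)$, with
\begin{equation}\label{g}
g(r)=\sum_{k=0}^Ka_k\Big(r^{n-2k}-\frac{2k\tau}{n+1-2k}\,r^{n+1-2k}\Big)+e(r).
\end{equation}
A \emph{phase} is a local minimum of $g$ or, when $q=0$, thermal AdS, whose free energy is zero. At an \emph{$N$-tuple point}, $N$ distinct phases have the same free energy. A common positive rescaling of the $a_k$, $Q$ and $\beta^2$ only rescales $g$, so in our constructions we impose $a_1=1$ at the end.

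In the uncharged and Maxwell cases, and in the variable $y=1/r$, the state equation is $F(y)=0$, where
\begin{equation}\label{F}
F(y)=y^\nu g'(1/y)=\sum_{k=0}^Ka_k\big[(n-2k)y^{2k}-2k\tau y^{2k-1}\big]-Qy^{2\nu}.
\end{equation}
In fact $F=\frac{16\pi}{\nu}[P-P(r,T)]$. A critical point with exponent $\delta$ is therefore a zero of $F$ of order $\delta$, and it can be a phase only if $\delta$ is odd.

Our main tool is Laguerre's polar derivative \cite{RS} of $F$, with the pole placed at $y=\tau$:
\begin{equation}\label{Hdef}
H=\nu F+(\tau-y)F',\qquad \frac{d}{dy}\,\frac{F}{(\tau-y)^\nu}=\frac{H}{(\tau-y)^{n}} .
\end{equation}
On inserting (\ref{F}), the two terms $\pm2k(n-2k)\tau a_ky^{2k-1}$ cancel for each $k$. With $a_{K+1}=0$, what remains is
\begin{align}
H(y)&=\sum_{k=0}^Kh_ky^{2k}+\nu Q\,y^{2\nu-1}(y-2\tau),\label{H}\\
h_k&=(n-2k)(n-2k-1)a_k-(2k+2)(2k+1)\tau^2a_{k+1}.\label{hk}
\end{align}
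Thus $H$ has about half as many monomials as $F$. Note that $h_K=0$ when $n\leq2K+1$. It is convenient to write
\begin{equation}\label{bk}
a_k=\binom n{2k}\frac{b_k}{\tau^{2k}},\qquad\text{so that}\qquad h_k=n\nu\binom{n-2}{2k}\frac{b_k-b_{k+1}}{\tau^{2k}} .
\end{equation}

For a non-zero polynomial $p$, let $Z(p)$ be the number of positive zeros, always counted with multiplicity, and $\var(p)$ the number of sign changes of its coefficients. Descartes' rule states that $\var(p)-Z(p)$ is even and non-negative. Equation (\ref{Hdef}) and Rolle's theorem give the following count.
\begin{itemize}
\item[(R)] If $F$ has $j\geq1$ zeros in one of the intervals $(0,\tau)$, $(\tau,\infty)$, then $H$ has at least $j-1$ zeros in their convex hull. If $F$ vanishes to order $j$ at $\tau$, then $H$ vanishes there to order at least $j$. In particular $Z(F)\leq Z(H)+2$ when $H\not\equiv0$.
\end{itemize}

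\section{Description of the critical and multicritical behavior}

We treat the uncharged black holes first, and then the charged ones.

\subsection{Uncharged solutions}

\paragraph{The family of \cite{BCEMS} at all orders.}
The couplings of \cite{BCEMS} are the case $K=3$ of $W'(x)=(1+\alpha x)^{K-1}$, a choice used for hyperbolic horizons in \cite{DKKM}. Let $K\geq2$ and $\xi=\alpha y^2$. Since $F=nw-(y+\tau)w'$ with $w(y)=W(y^2)$, the spinodal curve $F'=0$ is
\begin{equation}
\tau=y\,\frac{n-2+(n-2K)\xi}{1+(2K-1)\xi}.
\end{equation}
The critical points are its stationary points, that is, the roots of
\begin{equation}
(n-2K)(2K-1)\xi^2-2\big[(K-2)n+K+1\big]\xi+n-2=0 .
\end{equation}
The reduced discriminant is $\Delta=(K-1)(n-1)[(K-5)n+7K+1]$. Hence a critical point with $\delta=3$ exists if and only if
\begin{equation}\label{window}
(5-K)\,n<7K+1 .
\end{equation}
The one of largest radius has $\xi=(n-2)/[(K-2)n+K+1+\sqrt\Delta]$. From $\chi=na_0/(2\tau y)$ and $F=0$ we get
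\begin{equation}
\chi=\frac{2K(n-1)\xi(1+\xi)^K-n\big[(1+\xi)^K-1\big]\big[1+(2K-1)\xi\big]}{2K\xi\,\big[n-2+(n-2K)\xi\big]} .
\end{equation}
For $K=3$ this gives back $n<11$, and $\chi=17/50$ at $n=6$. For $K=4$ the range is $n<29$, and for $K\geq5$ there is no upper limit on $n$. As in \cite{BCEMS}, these are local statements about the isotherms.

\paragraph{Arbitrary couplings.}
Let $Q=0$ and suppose $H\not\equiv0$. If $n\leq2K+1$, then $H$ has at most $K$ monomials, so $Z(H)\leq K-1$. If $n\geq2K+2$, then $Z(H)\leq K$. In this second case $F/(\tau-y)^\nu$ tends to zero at infinity, so no zero is lost on $(\tau,\infty)$ in (R). In both cases
\begin{equation}\label{Z0}
Z(F)\leq K+1 .
\end{equation}
By (\ref{hk}) and (\ref{bk}), the exception $H\equiv0$ occurs exactly when $n\leq2K+1$ and all the $b_k$ are equal. Then $F\propto(\tau-y)^{n-1}$. Writing $\tau=1/\ell$, the couplings are
\begin{equation}\label{binom}
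a_k=\binom n{2k}\binom n2^{-1}\ell^{2k-2},\qquad 0\leq k\leq K=\lfloor n/2\rfloor .
\end{equation}
We call this the binomial point. It is admissible, because $W\propto(1+\ell\sqrt x)^n+(1-\ell\sqrt x)^n$ has the $K$ simple negative zeros $-\ell^{-2}\tan^2\frac{(2j-1)\pi}{2n}$, $1\leq j\leq K$. Keeping $a_1,\dots,a_K$ fixed and letting $P$ and $T$ vary, we obtain the state equation
\begin{equation}
\frac P{P_c}=1-\frac12\Big(1+\frac T{T_c}\Big)\Big(1-\frac{v_c}v\Big)^{n-1}-\frac12\Big(1-\frac T{T_c}\Big)\Big(1+\frac{v_c}v\Big)^{n-1},
\end{equation}
with
\begin{equation}\label{crit0}
T_c=\frac1{2\pi\ell},\qquad v_c=\frac{4\ell}{n-1},\qquad P_c=\frac1{8\pi\ell^2},\qquad \delta=n-1,\qquad \chi=\frac1{n-1}.
\end{equation}
By (\ref{Z0}), no other uncharged critical point has $\delta>K+1$.

For $n=2K$, equation (\ref{g}) reduces at the binomial point to $g=a_0(r-\ell)^n$. The critical black hole is then a global minimum of the free energy, degenerate with thermal AdS, and $\delta=2K-1$. Since $\deg F\leq2K$, no larger odd exponent is possible at order $K$. This gives the uncharged entries in the second row of table \ref{tab}. The case $n=4$ is the Gauss-Bonnet critical point of \cite{CCLY}, and for $n=6$ we refer to the earlier study of higher-order criticality in \cite{WYW}.

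\paragraph{Lower bound for $N$-tuple points.}
Let $N\geq3$. If all $N$ phases are black holes, then $F$ has at least $2N-1$ distinct zeros, and (\ref{Z0}) gives $K\geq2N-2$. If one of them is thermal AdS, then $g$ itself has $N-1$ distinct multiple zeros. Now $y^ng(1/y)$ is the polynomial (\ref{F}) with $n$ replaced by $n+1$ and $a_k$ by $a_k/(n+1-2k)$. It is not of binomial type, since it has at least two distinct zeros. So (\ref{Z0}) gives $2(N-1)\leq K+1$. In all cases
\begin{equation}\label{low0}
K\geq2N-3,\qquad n\geq 2K\geq4N-6 .
\end{equation}

\paragraph{Construction of $N$-tuple points.}
Take $K=2N-3$, $n=2K$ and $\tau=1$. Then $g=(\partial_r-\partial_s)\mu|_{s=1}$, where
\begin{equation}
\mu(r,s)=\sum_{k=0}^K\frac{a_k}{2K+1-2k}\,r^{2K+1-2k}s^{2k}
\end{equation}
is the general form of degree $2K+1$ that is even in $s$. Another basis of these forms is $(r-s)^j(r+s)^{2K+1-j}+(r-s)^{2K+1-j}(r+s)^j$, $0\leq j\leq K$. Set $\varepsilon u=(r-1)/(r+1)$. For any $c_1,\dots,c_K$ and $\varepsilon>0$, there are therefore real couplings for which $g=\varepsilon^{2K}(r+1)^{2K}\Gamma(u)$, with
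\begin{equation}
\Gamma(u)=u^{2K}+\sum_{j=1}^Kc_j\Big(u^{j-1}+\frac{2K+1-j}{j}\,\varepsilon^{2K+1-2j}u^{2K-j}\Big).
\end{equation}
If the $c_j$ stay bounded as $\varepsilon\to0$, then $g\to(r-1)^{2K}$. The couplings approach the binomial point and are eventually admissible.

As in \cite{LM}, we impose coexistence by prescribing double zeros. For $\lambda\in[-N,0]$, require $\Gamma(u)+c\,u^K$ to have double zeros at $u_i=\lambda+i$, $1\leq i\leq N-1$. These are $K+1$ linear equations for $c_1,\dots,c_K,c$. At $\varepsilon=0$ they are a Hermite interpolation problem. So for small $\varepsilon$ they have a unique solution, continuous in $(\lambda,\varepsilon)$, and
\begin{equation}
\Gamma(u)+c\,u^K=R(u)\prod_i(u-u_i)^2
\end{equation}
with $R$ monic of even degree $K-1$.

At $\varepsilon=0$, $R(u)$ and $-c$ are divided differences of $u^{2K}$ of orders $K+1$ and $K$. By the Hermite-Genocchi formula they are averages of $\binom{2K}{K+1}z^{K-1}$ and $\binom{2K}Kz^K$, taken with a density over the convex hull of the nodes. Since $K$ is odd, $R>0$ on the real line, and $c$ has opposite signs at $\lambda=-N$ and $\lambda=0$. Both facts persist for small $\varepsilon>0$, uniformly in $\lambda$. Hence $c=0$ for some $\lambda$. For this value $g\geq0$, with equality at exactly $N-1$ radii. These black holes coexist with thermal AdS at the global minimum of the free energy, so (\ref{low0}) is attained.

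\subsection{Charged solutions}

We take $Q>0$ and work in the Maxwell limit until the last paragraph of this section. By (\ref{H}), $\var(H)\leq L$, where $L=K+1$ for $n\leq2K+1$ and $L=K+2$ for $n\geq2K+2$. The count (R) alone is now too weak, and we need information on the sign of $F$.

\paragraph{A sign property.}
Call a polynomial \emph{saturated} if $Z(p)=\var(p)$. By Descartes' rule this already follows from $Z(p)\geq\var(p)-1$. Put $J=\min(2K+1,\nu)$, and note that $J\geq L$. We claim the following.
\begin{itemize}
\item[(S)] If $H$ is saturated and $F^{(J)}<0$ on $(\tau,\infty)$, then the largest zero $y_0$ of $H$ exceeds $\tau$, and $F<0$ on $[y_0,\infty)$.
\end{itemize}

To see this, let $p$ be saturated, with largest positive zero $\bar y$. By Rolle's theorem $p'$ has at least $\var(p)-1$ zeros in $(0,\bar y]$, while $\var(p')\leq\var(p)$. So $p'$ is saturated and has at most one zero beyond $\bar y$. It has in fact none, because it has the same sign just to the right of $\bar y$ as at infinity.

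The two top terms of (\ref{H}) give each of $H,H',\dots,H^{(J)}$ a sign change. By the previous remark, the largest positive zeros $y_j$ of $H^{(j)}$ exist and decrease weakly with $j$. The sum in (\ref{H}) has degree less than $J$, so $y_J$ is explicit:
\begin{equation}
y_0\geq y_1\geq\dots\geq y_J=\tau\,(2-J/\nu)\geq\tau .
\end{equation}
If $y_0=\tau$, then $H$ would have a zero of order at least $J+1>L$. Thus $y_0>\tau$.

We now show, by descending induction on $j$, that $F^{(j)}(y)<0$ whenever $y\geq y_j$ and $y>\tau$. For $j=J$ this is the hypothesis. For $j<J$, differentiating the first equation of (\ref{Hdef}) $j$ times and evaluating at $y_j$ gives
\begin{equation}
(\nu-j)F^{(j)}(y_j)=(y_j-\tau)F^{(j+1)}(y_j).
\end{equation}
So $F^{(j)}(y_j)\leq0$, strictly if $y_j>\tau$. Moreover $F^{(j)}$ is strictly decreasing on $[y_j,\infty)$. This completes the induction, and $j=0$ is (S).

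\paragraph{Lower bounds.}
Let $n\neq2K+1$. Then $F^{(J)}<0$ for all $y>0$, because the sum in (\ref{F}) has degree less than $J$ when $n\geq2K+2$, and has leading term $-2K\tau a_Ky^J$ when $n=2K$. Suppose that $Z(F)\geq L+1$. By (R), $Z(H)\geq L-1$, so $H$ is saturated and (S) applies. The largest zero $y_*$ of $F$ then satisfies $y_*<y_0$.

If $y_*\leq\tau$, then (R) gives $Z(F)-1$ zeros of $H$ in $(0,\tau]$, and $y_0$ is one more. If $y_*>\tau$, then (R) gives $Z(F)-2$ zeros in $(0,y_*]$. Just to the right of $y_*$ the function $F/(y-\tau)^\nu$ decreases, so $H>0$ there, as it is at infinity. The number of zeros of $H$ beyond $y_*$ is thus even, and it includes $y_0$, so it is at least two. In both cases $Z(H)\geq Z(F)>L$, which is impossible.

For $n=2K+1$ we use (R) directly. Altogether,
\begin{equation}\label{Z1}
Z(F)\leq\begin{cases}K+1,&n=2K,\\ K+3,&n=2K+1,\\ K+2,&n\geq2K+2.\end{cases}
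\end{equation}
A single zero has order $\delta\leq K+2$ also for $n=2K+1$, since $\delta-1\leq Z(H)\leq K+1$. As $N$ phases require $2N-1$ zeros, inspection of the three cases yields
\begin{equation}\label{low1}
K\geq2N-4,\quad n\geq4N-7,\qquad\text{and}\qquad K\geq\delta-2,\quad n\geq2\delta-3 .
\end{equation}
Moreover, an $N$-tuple point at order $2N-4$ can occur only for $n=4N-7$. For $N=3$ this is the special role of six dimensions in Gauss-Bonnet gravity observed in \cite{WL,FKMS}. It also follows that third order Lovelock-Maxwell gravity has no quadruple point in any dimension.

\paragraph{An explicit family.}
To attain (\ref{low1}), let $K\geq2$, $n=2K+1$ and $0\leq\lambda\leq1$. Define
\begin{equation}\label{fam}
\rho(s)=s^{2K}(1-s^2)^{K-2}(1-\lambda s^2),\qquad H(y)=y^{4K}\int_{1/y}^1\Big(s-\frac1y\Big)\rho(s)\,ds .
\end{equation}
With $I_j=\int_0^1s^j\rho\,ds$, this polynomial has the form (\ref{H}), where
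\begin{equation}\label{famdata}
Q=\frac{I_1}{2K},\qquad\tau=\frac{I_0}{2I_1},\qquad h_k=(-1)^{K-1-k}\,\frac{\binom{K-2}{k-1}+\lambda\binom{K-2}k}{(4K-2k)(4K-2k-1)} .
\end{equation}
It is positive for $y>1$. At $y=1$ it vanishes to order $K$ if $\lambda<1$, and to order $K+1$ if $\lambda=1$. In particular it is saturated.

The beta integrals give $2\tau=\prod_{i=K+1}^{2K}\frac{2i}{2i-1}$ at $\lambda=1$, and the same product without its last factor at $\lambda=0$. In between, $\tau$ is a ratio of affine functions of $\lambda$, hence monotonic. From $\frac{2i+1}{2i-1}<\big(\frac{2i}{2i-1}\big)^2<\frac i{i-1}$ we obtain
\begin{equation}\label{tau}
\frac{4K-1}{4K+2}<2\tau^2<1,\qquad\text{and}\qquad 2\tau^2>\frac{4K+1}{4K+2}\quad\text{at }\lambda=1 .
\end{equation}

Through (\ref{bk}), the $h_k$ fix the $b_k$ up to a common additive constant. This constant adds a multiple of $(\tau-y)^{2K}$ to $F$. Since $\tau<1$, we can fix it by requiring $F(1)=0$. Then $F$ vanishes at $y=1$ to order $K+1$ for $\lambda<1$, and to order $K+2$ for $\lambda=1$.

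\paragraph{Positivity of the couplings.}
Here $y_0=1$ and $F(y_0)=0$, so the second hypothesis of (S), whose proof did not use the signs of the $a_k$, must fail. The function $F^{(2K)}=(2K)!\,\big[a_K-Q\binom{4K}{2K}y^{2K}\big]$ is decreasing, so it is positive at $y=\tau$. We also have
\[
I_1\geq\frac1{2K\binom{2K}K},\qquad \binom{4K}{2K}\Big/\binom{2K}K=4^K\prod_{i=K+1}^{2K}\frac{2i-1}{2i}>\frac{4^K}{\sqrt2}.
\]
It follows that
\begin{equation}\label{bK}
nb_K=\tau^{2K}a_K>Q\binom{4K}{2K}\tau^{4K}>\frac{(2\tau^2)^{2K}}{4\sqrt2\,K^2}.
\end{equation}

Next we bound $D=\sum_{k=0}^{K-1}|b_k-b_{k+1}|$. By (\ref{bk}) and (\ref{famdata}),
\begin{equation}
n|b_k-b_{k+1}|\leq\frac{\tau^{2k}\,\omega_k}{2K(4K-2k)(4K-2k-1)},\qquad\omega_k=\binom{K-1}k\Big/\binom{2K-1}{2k}.
\end{equation}
The ratio $\omega_{k+1}/\omega_k=(2k+1)/(2K-1-2k)$ increases with $k$, and $\omega_1=\omega_{K-1}=1/(2K-1)$. Hence $\omega_k\leq1/(2K-1)$ for $1\leq k\leq K-1$. Using $\omega_0=1$ and $\sum_{k\geq1}\tau^{2k}<1$, we find
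\begin{equation}\label{D}
nD<\frac{d_K}{2K^3},\qquad d_K=\frac K{4(4K-1)}+\frac{K^2}{(4K^2-1)(2K+2)} .
\end{equation}
The sequence $d_K$ decreases, with $d_2<0.116$ and $d_3<0.101$. By (\ref{tau}), $(2\tau^2)^{-2K}$ is less than $e^{12/7}$ in general, and less than $e^{1/2}$ at $\lambda=1$. Combining (\ref{bK}) and (\ref{D}),
\begin{equation}\label{ratio}
\frac D{b_K}<\frac{2\sqrt2\,d_K}{K}\,(2\tau^2)^{-2K}<\begin{cases}0.92,&K\geq2,\ 0\leq\lambda\leq1,\\0.16,&K\geq3,\ \lambda=1.\end{cases}
\end{equation}
Since $b_k\geq b_K-D$, all the couplings and the pressure are positive.

\paragraph{Existence of the vacuum.}
Let $K$ be even. By (\ref{famdata}), $\sum h_kx^k<0$ for $x<0$. On the other hand, (\ref{hk}) is equivalent to
\begin{equation}\label{ode}
\sum_kh_kx^k=n\nu W-\big[(4n-6)x+2\tau^2\big]W'+4x(x-\tau^2)W'' .
\end{equation}
If $W'$ has negative zeros, then $W''\geq0$ at the largest one, and (\ref{ode}) forces $W<0$ there. If it has none, then $W\to-\infty$ as $x\to-\infty$. In both cases $W$ is admissible.

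Let $K$ be odd and $\lambda=1$. By (\ref{ratio}), $b_k\leq b_1+D<1.2\,b_1$ for all $k$. Put $x=-\tau^2X/\binom n2$ with $X\geq0$. We use $\binom n{2k}\leq2^k\binom n2^k/(2k)!$ and drop the negative terms with $k\geq3$. This gives
\begin{equation}
W\leq b_1\big[1.2\,E(X)-X\big],\qquad\frac{dW}{dX}\leq b_1\big[1.2\,E'(X)-1\big],\qquad E(X)=\sum_{j\geq0}\frac{(2X)^{2j}}{(4j)!}.
\end{equation}
Since $E(9/4)<1.86$ and $E'(9/4)<0.77$, $W$ has negative slope in $X$ on $[0,9/4]$ and is negative at $X=9/4$. So $W$ is again admissible.

\paragraph{Critical points of maximal order.}
If $K$ is odd and $\lambda=1$, or if $K$ is even and $\lambda=0$, then $\rho\geq0$ on the whole half-line. Thus $H>0$ for all positive $y\neq1$. By (\ref{Hdef}), $F/(\tau-y)^{2K}$ increases on $(0,\tau)$ from the positive value $na_0\tau^{-2K}$, and it decreases on $(\tau,\infty)$. Also $F(\tau)=H(\tau)/\nu>0$. Therefore $y=1$ is the only positive zero of $F$, and $r=1$ is the strict global minimum of $g$.

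For odd $K$ we have obtained a globally stable critical point with
\begin{equation}\label{crit1}
\delta=K+2,\qquad n=2\delta-3,\qquad T_c=\frac1{4\pi r_c}\prod_{i=K+1}^{2K}\frac{2i}{2i-1},
\end{equation}
which attains the second pair of bounds in (\ref{low1}). At $K=1$ these formulas reduce to the Reissner-Nordstr\"om-AdS values of \cite{KM}.

\paragraph{Construction of $N$-tuple points.}
Let $K=2N-4$, and keep $Q$ and $\tau$ as in (\ref{famdata}). We look for $a_0,\dots,a_K$ and a constant $g_0$ such that $g-g_0$ has double zeros at $r_i=1+i\varepsilon$, $1\leq i\leq N-1$. Written as the vanishing of successive divided differences, these are $K+2$ linear equations in $K+2$ unknowns, with coefficients continuous down to $\varepsilon=0$.

The system is non-singular at $\varepsilon=0$. Indeed, a solution of the homogeneous system gives an uncharged $F$ vanishing to order at least $K+1$ at $y=1$. Its $H$ has at most $K$ monomials and a positive zero of order at least $K$, so $H\equiv0$. Then $F\propto(\tau-y)^{2K}$, and $F(1)=0$ forces $F\equiv0$. For small $\varepsilon$ there is thus a unique solution, continuous in $(\lambda,\varepsilon)$. It reduces to the family (\ref{fam}) at $\varepsilon=0$, so it is admissible for all $\lambda\in[0,1]$. Write
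\begin{equation}
r^{n-2}\,(g-g_0)=R(r)\prod_{i=1}^{N-1}(r-r_i)^2 .
\end{equation}

The polynomial $R$ has fixed degree, and its constant and leading coefficients are positive. Its minimum over $r\geq0$ is therefore continuous in $(\lambda,\varepsilon)$. At $(0,0)$ this minimum is positive, by the previous paragraph. At $(1,0)$ it is negative, because $R$ has a simple zero at $r=1$. Hence, for each small $\varepsilon>0$, there is a value of $\lambda$ at which it vanishes. For this value $g\geq g_0$ everywhere, and $R$ has a zero $r_N>0$ of even order.

The radius $r_N$ differs from the other $r_i$. Otherwise $g-g_0$ would have $K+4$ zeros close to $r=1$. Then $F$ would have $K+3$ zeros in $(\tau,\infty)$, and (R) would give $Z(H)\geq K+2>L$. So $g$ has $N$ distinct global minima, and the first pair of bounds in (\ref{low1}) is attained. This completes table \ref{tab}.

\paragraph{Finite Born-Infeld parameter.}
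Both charged constructions survive for all sufficiently large $\beta$. The function $e$ is positive and decreasing, and it tends to $q^2r^{2-n}$ with all its derivatives, uniformly on compact subsets of $(0,\infty)$. It enters the linear system above only through the right-hand side. So the solution converges to the Maxwell one and remains admissible, and $g>g_0$ outside a fixed compact interval. On that interval $R$ converges uniformly.

For even $K$ and fixed small $\varepsilon$, the intermediate value argument then applies unchanged. A coincidence $r_N=r_i$ along a sequence $\beta\to\infty$ would give in the limit the configuration just excluded.

For odd $K$, we use the same system at $\varepsilon=0$, which makes $g-g_0$ vanish to order at least $K+2$ at $r=1$, and we let $\lambda$ vary on both sides of $1$. In the Maxwell limit, the coefficient of $(r-1)^{K+2}$ is a non-zero multiple of $1-\lambda$. It therefore vanishes at some $\lambda(\beta)\to1$. By uniform convergence $(g-g_0)/(r-1)^{K+3}$ stays positive, so the critical point has $\delta=K+2$ and is globally stable.

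\section{Ehrenfest scheme}

We now turn to the nature of the transition at the critical points (\ref{crit0}), with $n$ even, and (\ref{crit1}). The Ehrenfest equations and the Prigogine-Defay ratio are
\begin{equation}\label{ehr}
\Big(\frac{\partial P}{\partial T}\Big)_S=\frac{\Delta C_P}{TV\Delta\Theta},\qquad
\Big(\frac{\partial P}{\partial T}\Big)_V=\frac{\Delta\Theta}{\Delta\kappa_T},\qquad
\Pi=\frac{\Delta C_P\,\Delta\kappa_T}{TV(\Delta\Theta)^2},
\end{equation}
where $\Theta$ is the expansion coefficient and $\kappa_T$ the isothermal compressibility. These response functions diverge at a critical point. Following \cite{ML,BCEMS}, the quotients in (\ref{ehr}) are read as limits of quotients of the functions themselves.

By (\ref{MSV}), $S$ and $U=M-PV$ depend on $V$ alone at fixed charge. Hence
\begin{equation}
P=T\sigma(V)-U'(V),\qquad\sigma=\frac{dS}{dV}=\frac\nu4\sum_kka_kr^{1-2k}.
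\end{equation}
With $\mathcal K=-(\partial P/\partial V)_T$, we get
\begin{equation}
C_P=\frac{T\sigma^2}{\mathcal K},\qquad V\Theta=\frac\sigma{\mathcal K},\qquad V\kappa_T=\frac1{\mathcal K}.
\end{equation}
Both sides of both Ehrenfest equations equal $\sigma$, and $\Pi=1$. This holds for every $K$, $n$, $q$ and $\beta$, and it does not use criticality. The check made in \cite{BCEMS} thus extends to all our critical points, but it cannot distinguish between them.

The distinction comes from the Maxwell construction. Let $P(V,T_c)-P_c\simeq-C(V-V_c)^\delta$, with $C>0$ and $\delta$ odd, and put $B=-\sigma'(V_c)$. Positivity of the couplings gives $B>0$. Set $t=T_c-T=\epsilon^{\delta-1}$ and $V=V_c+\epsilon u$. The Helmholtz free energy $A=U-TS$ becomes
\begin{equation}\label{helm}
A=A_c+tS_c-(P_c-t\sigma_c)(V-V_c)+\epsilon^{\delta+1}\Big[-\frac B2u^2+\frac C{\delta+1}u^{\delta+1}+O(\epsilon)\Big].
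\end{equation}
The bracket is analytic in $(u,\epsilon)$. At $\epsilon=0$ it has two non-degenerate minima of equal depth at $u=\pm u_0$, where $u_0^{\delta-1}=B/C$. By the implicit function theorem, its common tangent depends analytically on $\epsilon$. The volume gap is therefore $2u_0t^{1/(\delta-1)}$ to leading order. Evaluating the tangent at $u=0$ and differentiating twice in $t$ gives the specific heat on the critical isochore below $T_c$:
\begin{equation}
C_V=\frac{T_cBu_0^2}{\delta-1}\;t^{-\frac{\delta-3}{\delta-1}}\,\big[1+O(\epsilon)\big].
\end{equation}
Above $T_c$ one has $C_V=0$ and $\mathcal K=B(T-T_c)$ on this isochore. The exponents are thus
\begin{equation}
\tilde\alpha=\frac{\delta-3}{\delta-1},\qquad\tilde\beta=\frac1{\delta-1},\qquad\tilde\gamma=1 .
\end{equation}
They are the classical exponents of a Landau multicritical point, and they satisfy $\tilde\alpha+2\tilde\beta+\tilde\gamma=2$. They differ from the values $\tilde\beta=1$, $\tilde\gamma=K-1$ found in \cite{DKKM} for hyperbolic horizons. The finite jump of $C_V$, characteristic of an ordinary second order transition, occurs only for $\delta=3$.

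The charged critical points (\ref{crit1}) are strict global minima, so the coexistence line ending on them is globally stable. The uncharged points (\ref{crit0}) have Gibbs free energy $G_c=0$. Along their coexistence line, (\ref{helm}) gives $G=t(S_c-\sigma_cV_c)+o(t)$, which is positive by (\ref{MSV}). Near its end, this line is metastable with respect to thermal AdS, and it terminates exactly on the Hawking-Page curve.

As an illustration, consider third order gravity with $n=7$ and a Maxwell charge. In units $r_c=1$, and before division by $a_1$, the point (\ref{crit1}) has $\tau=160/231$, $Q=1/720$ and
\begin{equation}
a_3=\frac{19}{420(1-\tau)^2},\quad a_2=5\tau^2a_3+\frac1{336},\quad a_1=\frac{3\tau^2a_2}5-\frac1{900},\quad a_0=\frac{\tau^2a_1}{21}+\frac1{5544}.
\end{equation}
It is a globally stable tricritical point, with $(\tilde\alpha,\tilde\beta,\tilde\gamma,\delta)=(\frac12,\frac14,1,5)$, $\Pi=1$ and $\chi=7a_0/(2\tau a_1)\approx0.118$.

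\section{Conclusion and open questions}

We have determined the least Lovelock order and the least dimension in which spherical AdS black holes, uncharged or with a Maxwell charge, admit an $N$-tuple point or a critical point of given odd exponent. In particular, the order $2N-4$ proposed in \cite{WM} is both necessary and sufficient for every $N\geq3$. The range $6\leq n<11$ of \cite{BCEMS} is the case $K=3$ of (\ref{window}). It is a feature of one family of couplings, and it has no upper end from the fifth order on.

The binomial point also sheds light on earlier numerical results. The quadruple point of \cite{WM} has $n=9$ and $(a_2,a_3,a_4)\approx(26.367,\,132.46,\,106.91)$. For the same $a_2$, formula (\ref{binom}) gives $a_3\approx132.42$ and $a_4\approx106.89$.

Several questions remain open. At finite $\beta$ we have proved existence only, and the lower bounds (\ref{low1}) are not claimed there. Our thresholds concern spherical horizons, and the hyperbolic case requires a separate treatment because $dS/dV$ can vanish. Finally, stability has been understood in the thermodynamic sense throughout. The dynamical stability of these black holes has not been examined.

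\end{document}
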